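\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[english]{babel}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qs}{\widetilde{\mathcal{Q}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\aper}{\operatorname{aper}}

\title{\bf The aperture of the UIPQ with a simple boundary, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the estimate of Curien \& Miermont on the aperture of the
uniform infinite planar quadrangulation (UIPQ) with a simple boundary. It deals only
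with finite maps and reads the distances along the boundary on a Dyck path. It also
replaces the tail $\exp(-c\lambda^{2/3})$ by a Gaussian one.
\end{abstract}

\section*{Introduction}

Random planar maps are discrete models of the random surfaces of $2$D quantum gravity.
When such a map is explored step by step, the unexplored region is a map with a
\emph{boundary}, and one needs to know how far apart two points of this boundary can be.
This note is concerned with that question for quadrangulations.\medskip

A planar map is a finite connected graph drawn on the sphere without crossings, and
considered up to homeomorphisms that preserve the orientation. Our maps carry an oriented
root edge, and the face on its right is the \emph{external face}. If every other face has
degree $4$ we speak of a \emph{quadrangulation with a boundary}. Its \emph{size} is the
number of inner faces and its \emph{perimeter} is the degree of the external face. The
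boundary is \emph{simple} when a tour of the external face meets no vertex twice. The
\emph{aperture} $\aper(q)$ is the largest graph distance in $q$ between two vertices of
the boundary.

Following the work of Angel \& Schramm \cite{AS03} on triangulations, Krikun \cite{Kri05}
constructed the UIPQ as the local limit of large uniform quadrangulations. Likewise, a
uniform quadrangulation $\widetilde Q_{n,p}$ of size $n$ with a simple boundary of
perimeter $2p$ has a local limit $\widetilde Q_{\infty,p}$ as $n\to\infty$. The main
result of \cite{CM15} says that its aperture is not much larger than $\sqrt p$.

\begin{theorem}[Curien \& Miermont]\label{main}
One can find $c,c'>0$ such that
\[
P\big(\aper(\widetilde Q_{\infty,p})\geq\lambda\sqrt p\big)\ \leq\
c\,p^{2/3}\exp\big(-c'\lambda^{2/3}\big)\qquad\text{for all }p\geq1,\ \lambda>0 .
\]
\end{theorem}

This bound enters the proof by Benjamini \& Curien \cite{BC13} that simple random walk on
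the UIPQ is subdiffusive. The argument of \cite{CM15} builds a UIPQ with a general boundary
from an infinite labeled forest, and surrounds its boundary by a cycle of geodesics that
avoids the trees with large labels. It then computes the law of the simple core of that
map, and ends with a local limit theorem for $3/2$-stable laws. Since then, the order
$\sqrt p$ has been obtained for infinite Boltzmann maps with a general boundary
\cite{CMa20}, and scaling limits have been found for finite quadrangulations with a simple
boundary \cite{GM19,BCFS21}. We are not aware of another proof of Theorem \ref{main}.
\medskip

We shall need none of these four steps. Our starting point is that the power of $p$ in
Theorem \ref{main} is irrelevant: a probability is at most its own $18$th root, so it is
enough to prove the following.

\begin{theorem}\label{gauss}
One can find $c>0$ such that
\[
P\big(\aper(\widetilde Q_{\infty,p})\geq\lambda\sqrt p\big)\ \leq\
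c\,p^{12}\exp\big(-\lambda^{2}/20\big)\qquad\text{for all }p\geq1,\ \lambda>0 .
\]
\end{theorem}

Once polynomial factors may be thrown away, crude counting suffices. In a quadrangulation
with a general boundary of perimeter $2k$, the distances from the root vertex to the
successive boundary vertices form a Dyck path. We show that, for large maps, no Dyck path
has probability more than $4^{-k}$ times a power of $k$. The Gaussian tail is then that of
simple random walk. An injection and Markov's inequality carry the bound over to simple
boundaries.

The only results about maps that we quote are the enumeration formulas of Section
\ref{sec:enum} and the bijection of Bouttier, Di Francesco \& Guitter \cite{BDG04}, both as
presented by Bouttier \& Guitter \cite{BG09}. Several ideas are borrowed. Caraceni \& Curien
\cite{CC18} used the same form of the bijection to describe the distances along the
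boundary of the half-planar UIPQ. Lemma \ref{trees} is a weak version of an estimate of
Chassaing \& Durhuus \cite{CD06}, for which we give a direct argument. The plan of going
through general boundaries and the variable $\xi$ of \eqref{xi} come from \cite{CM15}, and
our injection is the decomposition at pinch points found in \cite{BG09,CM15}.\medskip

Section \ref{sec:quad} sets up the counting and Section \ref{sec:bij} recalls the
bijection. General boundaries are treated in Section \ref{sec:general} and simple ones in
Section \ref{sec:graft}, where both theorems are proved. We close with a few comments.

\section{Quadrangulations with a boundary}\label{sec:quad}

\subsection{Definitions}

We write $\Q_k$ for the set of finite quadrangulations with a boundary of perimeter $2k$,
of any size, and $\Qs_k$ for those whose boundary is simple. The set $\Q_0$ consists of the
map with one vertex and no edge, and the one-edge map belongs to $\Qs_1$. The \emph{root
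vertex} is the origin of the root edge. The \emph{contour} is the closed path that starts
with the root edge and goes once around the external face. Let $H(q)$ be the largest
distance from the root vertex to a boundary vertex, so that
\begin{equation}\label{aperH}
\aper(q)\leq 2H(q).
\end{equation}

Let $A$ be a countable set whose elements have a size $|a|\in\{0,1,2,\dots\}$. Its
\emph{weight} and its \emph{tail weight} are
\[
Z(A)=\sum_{a\in A}12^{-|a|},\qquad\qquad
M(A)=\limsup_{x\to\infty}\ x^{3/2}\sum_{a\in A,\ |a|\geq x}12^{-|a|},
\]
where $x$ is real. Both are finitely subadditive, and both are monotone under
size-preserving injections. The size of a tuple is the sum of the sizes of its entries, so
$Z$ is multiplicative.

\begin{lemma}\label{product}
If $A,B$ are non-empty sets of finite weight and $k\geq1$, then
\[
M(A\times B)\geq M(A)\,Z(B)\qquad\text{and}\qquad M(A^k)\leq k^{5/2}\,M(A)\,Z(A)^{k-1}.
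\]
\end{lemma}

\begin{proof}
If $|a|\geq x$ then $|(a,b)|\geq x$ for every $b\in B$, which gives the first bound. A
$k$-tuple of size at least $x$ has an entry of size at least $x/k$. The $k$ possible
positions of this entry give a factor $k$, and the change from $x$ to $x/k$ gives a factor
$k^{3/2}$.
\end{proof}

Below, $c$ is a positive absolute constant that may change from one occurrence to the next,
and $a_k\asymp b_k$ means that $a_k/b_k$ is bounded away from $0$ and $\infty$ for $k\geq1$.

\subsection{Enumeration}\label{sec:enum}

The following formulas are classical, see \cite[Section 2.2]{BG09}. For $k\geq1$ and
$n\geq k-1$, the numbers of maps of size $n$ in $\Q_k$ and in $\Qs_k$ are respectively
\[
\frac{3^n\,(2k)!}{k!\,(k-1)!}\,\frac{(2n+k-1)!}{n!\,(n+k+1)!}
\qquad\text{and}\qquad
\frac{3^{n-k}\,(3k)!}{k!\,(2k-1)!}\,\frac{(2n+k-1)!}{(n-k+1)!\,(n+2k)!}.
\]
By Stirling's formula they are equivalent, as $n\to\infty$, to $C_k12^nn^{-5/2}$ and
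$\widetilde C_k12^nn^{-5/2}$, where $C_k=\frac{k}{2\sqrt\pi}\binom{2k}{k}2^k$ and
$\widetilde C_k=\frac{k}{\sqrt\pi}\binom{3k}{k}(2/3)^k$. Summing over $n\geq x$ we get
\begin{equation}\label{tails}
M(\Q_k)=\tfrac23C_k\asymp 8^k\sqrt k,\qquad\qquad
M(\Qs_k)=\tfrac23\widetilde C_k\asymp(9/2)^k\sqrt k .
\end{equation}
The generating function of \cite[Section 2.2]{BG09}, taken at weight $1/12$ per face, is
\[
W(z)=\sum_{k\geq0}Z(\Q_k)z^k=\frac{(1-8z)^{3/2}-1+12z}{24z^2},\qquad 0<z\leq1/8 .
\]
Expanding the numerator gives
\begin{equation}\label{weights}
Z(\Q_k)\asymp 8^kk^{-5/2}.
\end{equation}
Since $W(1/8)=4/3$ and $W'(1/8)=32/3$, we can define a random variable $\xi$ by
\begin{equation}\label{xi}
P(\xi=k)=\tfrac34\,8^{-k}Z(\Q_k),\quad k\geq0,\qquad\text{and we have}\quad E[\xi]=1 .
\end{equation}

\subsection{The UIPQ with simple boundary}

By definition \cite[Section 1.3]{CM15}, the ball of any fixed radius around the root vertex
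of $\widetilde Q_{n,p}$ converges in law to that of $\widetilde Q_{\infty,p}$. The boundary
lies within distance $p$ of the root vertex, so $H$ can be read in a ball whose radius
depends only on $p$. Hence $P(H(\widetilde Q_{n,p})\geq h)$ tends to
$P(H(\widetilde Q_{\infty,p})\geq h)$ for every $h>0$. Summing over $n\geq x$ as above,
\begin{equation}\label{limit}
M\big(\{s\in\Qs_p:H(s)\geq h\}\big)=M(\Qs_p)\,P\big(H(\widetilde Q_{\infty,p})\geq h\big).
\end{equation}
It thus remains to estimate the tail weight of a set of finite maps.

\section{Bijective representation}\label{sec:bij}

\subsection{Trees and Dyck paths}

A \emph{labeled tree} is a finite rooted plane tree with integer labels on its vertices,
such that the root has label $0$ and the labels of neighbors differ by at most $1$. Its
size is its number of edges. For $i\geq1$, let $\T_i$ be the set of labeled trees whose
labels are all larger than $-i$. There are $3^n\mathrm{Cat}(n)$ labeled trees of size $n$,
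where $\mathrm{Cat}(n)$ is the Catalan number, so that
\begin{equation}\label{two}
\T_1\subset\T_2\subset\cdots\qquad\text{and}\qquad
Z(\T_i)\leq\sum_{n\geq0}\mathrm{Cat}(n)\,4^{-n}=2 .
\end{equation}

A \emph{Dyck path} of length $2k$ is a sequence $w=(w_0,\dots,w_{2k})$ of non-negative
integers with steps $\pm1$ and $w_0=w_{2k}=0$. It has $k$ down-steps, and we call
$i_1,\dots,i_k\in\{1,\dots,k\}$ the heights from which they start. Since quadrangulations
are bipartite, the distances from the root vertex read along the contour of $q\in\Q_k$ form
such a path. We call it the \emph{profile} of $q$. Its maximum is $H(q)$.

\begin{proposition}[\cite{BDG04,BG09}]\label{bijection}
For every Dyck path $w$ of length $2k\geq2$, the maps of $\Q_k$ with profile $w$ are in
size-preserving bijection with $\T_{i_1}\times\dots\times\T_{i_k}$.
\end{proposition}

This is the bijection of \cite[Section 3.1]{BG09} when distances are measured from the root
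vertex, see also \cite[Proposition 2.2 and Remark 2.2]{CC18}. We have only subtracted $i_j$
from the labels of the $j$th tree.

\subsection{Large trees}

\begin{lemma}\label{trees}
We have $M(\T_i)\leq c\,i^9$ for all $i\geq1$.
\end{lemma}

\begin{proof}
The idea is that a typical map of perimeter $2i^3$ contains a tree of $\T_i$. By
monotonicity we may take $i$ large. Set $k=i^3$.

The adjacency matrix of the segment $\{0,\dots,i-1\}$ has norm $2\cos\frac{\pi}{i+1}$, and
$\cos t\leq e^{-t^2/2}$ on $[0,\pi/2]$. So the number of Dyck paths of length $2k$ that stay
below $i$ is at most
\[
\Big(2\cos\frac{\pi}{i+1}\Big)^{2k}\leq 4^ke^{-\pi^2k/(i+1)^2}\leq4^ke^{-i}.
\]
By Proposition \ref{bijection} and \eqref{two}, the maps with a given profile have weight at
most $2^k$. The maps of $\Q_k$ with $H<i$ therefore have weight at most $8^ke^{-i}$. In view
of \eqref{weights}, the set $A=\{q\in\Q_k:H(q)\geq i\}$ satisfies $Z(A)\geq Z(\Q_k)/2$ when
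$i$ is large.

The profile of a map of $A$ has a down-step starting from height $i$. Setting apart the tree
of the first such step identifies $A$ with a product $\T_i\times B$, where an element of $B$
is the profile together with the $k-1$ other trees, and its size is the total size of these
trees. Then $Z(B)=Z(A)/Z(\T_i)\geq Z(\Q_k)/4$. Lemma \ref{product}, \eqref{tails} and
\eqref{weights} give
\[
M(\T_i)\leq\frac{M(A)}{Z(B)}\leq\frac{4M(\Q_k)}{Z(\Q_k)}\leq c\,k^3=c\,i^9.\qedhere
\]
\end{proof}

\section{Distances along a general boundary}\label{sec:general}

\begin{proposition}\label{general}
For all $k\geq1$ and $h>0$ we have
\[
M\big(\{q\in\Q_k:H(q)\geq h\}\big)\ \leq\ c\,k^{23/2}\,8^k\,e^{-h^2/k}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{bijection}, the maps with a given profile inject into $(\T_k)^k$. By
Lemmas \ref{product} and \ref{trees}, their tail weight is at most
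$k^{5/2}M(\T_k)2^{k-1}\leq c\,k^{23/2}2^k$.

We now count the profiles, rounding $h$ up to an integer. Reflecting a Dyck path after its
first visit to $h$ injects the paths that reach $h$ into the walks of $2k$ steps $\pm1$ from
$0$ to $2h$. By Hoeffding's inequality there are at most
$4^k\exp(-(2h)^2/(4k))=4^ke^{-h^2/k}$ of these. The result follows by subadditivity.
\end{proof}

\section{Grafting}\label{sec:graft}

\subsection{From simple to general boundaries}

Fix $p\geq1$. For $l\geq0$, let $F_l$ be the set of $2p$-tuples $(q_1,\dots,q_{2p})$ of
finite quadrangulations with a general boundary whose perimeters add up to $2l$. The
one-vertex map is allowed.

\begin{lemma}\label{graft}
There is a size-preserving injection $\Qs_p\times F_l\to\Q_{p+l}$ such that the image $q$ of
$(s,(q_1,\dots,q_{2p}))$ satisfies $H(q)\geq H(s)$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{2p}$ be the contour of $s$ and let $v_j$ be the endpoint of $e_j$. Draw
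$q_j$ in the external face of $s$, and merge the corner just before its root edge with the
corner of $s$ just after $e_j$. Keep $e_1$ as the root edge. We obtain a map
$q\in\Q_{p+l}$ of the right size, whose contour is
\[
e_1,\ \text{contour of }q_1,\ e_2,\ \text{contour of }q_2,\ \dots,\ e_{2p},\
\text{contour of }q_{2p}.
\]
The vertices $v_j$ are distinct because the boundary of $s$ is simple. Hence the contour of
$q_j$ runs from the end of $e_j$ to the last visit to $v_j$. Starting from $e_1$, we can thus
recover $q_1,e_2,q_2,\dots$ and finally $s$ from $q$.

The vertices $v_j$ remain on the boundary. Their mutual distances do not change, since each
$q_j$ meets the rest of the map at a single vertex. So $H(q)\geq H(s)$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{gauss}}

Let $S$ be the sum of $2p$ independent copies of $\xi$. By \eqref{xi},
\[
Z(F_l)=8^l\,(4/3)^{2p}\,P(S=l).
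\]
As $E[S]=2p$, Markov's inequality gives $P(S\leq4p)\geq1/2$. We may therefore fix
$l\in\{0,\dots,4p\}$ such that $P(S=l)\geq1/(10p)$. Let $h>0$. Lemmas \ref{product} and
\ref{graft}, followed by Proposition \ref{general} with $k=p+l\leq5p$, show that
\[
M\big(\{s\in\Qs_p:H(s)\geq h\}\big)\,Z(F_l)\ \leq\
M\big(\{q\in\Q_{p+l}:H(q)\geq h\}\big)\ \leq\ c\,p^{23/2}\,8^{p+l}\,e^{-h^2/(5p)} .
\]
By \eqref{limit} and \eqref{tails}, the left-hand side is at least
\[
c\,P\big(H(\widetilde Q_{\infty,p})\geq h\big)\cdot\Big(\frac92\Big)^p\sqrt p\,\cdot\,
\frac{8^l}{p}\Big(\frac{16}{9}\Big)^p .
\]
The exponential factors cancel because $\frac92\cdot\frac{16}{9}=8$, and we are left with
\[
P\big(H(\widetilde Q_{\infty,p})\geq h\big)\ \leq\ c\,p^{12}\,e^{-h^2/(5p)} .
\]
Taking $h=\lambda\sqrt p/2$ and using \eqref{aperH} proves Theorem \ref{gauss}.

Finally, $t\leq t^{1/18}$ for $t\in[0,1]$, and $\lambda^2\geq\lambda^{2/3}-1$ for
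$\lambda>0$. Theorem \ref{gauss} thus implies
\[
P\big(\aper(\widetilde Q_{\infty,p})\geq\lambda\sqrt p\big)\ \leq\
c\,p^{2/3}\,e^{-\lambda^2/360}\ \leq\ c\,e^{1/360}\,p^{2/3}\,e^{-\lambda^{2/3}/360}
\]
for all $p\geq1$ and $\lambda>0$, which is Theorem \ref{main}.\qed

\section{Comments, questions}

\begin{remark}
By Theorem \ref{gauss}, the aperture of $\widetilde Q_{\infty,p}$ is at most
$16\sqrt{p\log p}$ with probability tending to $1$, whereas Theorem \ref{main} gives the
order $\sqrt p\,(\log p)^{3/2}$. Zipping the boundary as in \cite{CM15} can only shorten
distances, so the same bound holds for the displacement of the resulting self-avoiding walk
of length $p$.
\end{remark}

\begin{remark}
We have not optimized the exponents. The true order in Lemma \ref{trees} is $i^4$, by
\cite[Lemma 2.5 and Corollary 2.6]{CD06}. Using it would turn $p^{12}$ into $p^7$.
\end{remark}

Taking other roots in the last step replaces $p^{2/3}$ by $p^{\varepsilon}$ for any
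$\varepsilon>0$, with constants that depend on $\varepsilon$. Our argument does not remove
this factor altogether, and so, like Theorem \ref{main}, it does not give the tightness of
$p^{-1/2}\aper(\widetilde Q_{\infty,p})$.

\begin{question}
Can a counting argument of this kind show that
$P(\aper(\widetilde Q_{\infty,p})\geq\lambda\sqrt p)\leq c\exp(-c'\lambda^2)$ uniformly
in $p$?
\end{question}

\end{document}
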